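\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{natbib}
\usepackage{bm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{A Short Proof of the Markov Basis Theorem\\
for Two-way Subtable Sum Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider two-way contingency tables whose margins and whose sum over a
given subtable are fixed. Hara, Takemura and Yoshida determined the
subtables for which the square-free moves of degree two form a Markov
basis. We give a short, self-contained proof of their theorem. Two simple
exchanges carry every table to a sorted table, and the sorted table can be
read off directly from the fixed sums.
\end{abstract}

\section{Introduction}

A Markov basis, introduced by \citet{diaconis-sturmfels}, is a set of moves
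connecting all contingency tables with the same sufficient statistic. It
allows conditional tests to be carried out by Markov chain Monte Carlo. In
the {\em two-way subtable sum problem} the statistic consists of the row
sums, the column sums and the sum over a set $S$ of cells. The change-point
model of \citet{hirotsu} is the case where $S$ is a rectangle.

\citet{hty} proved that the square-free moves of degree two form a Markov
basis for this problem exactly when $S$ and its complement avoid a certain
$2\times3$ pattern and its transpose. The difficult case is sufficiency for
a {\em triangular} set $S$, that is, a Young diagram up to the order of rows
and columns. Their argument reduces the $L_1$-distance between two tables,
through a series of lemmas on sign patterns and a double induction.

\citet{ohsugi-hibi} took this theorem as their starting point and showed,
by Buchberger's criterion, that the same moves form a Gr\"obner basis.
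\citet{ogawa-takemura} applied both methods to several nested rectangles.
The work closest to ours is that of \citet[Theorem 3.4]{aoki-hibi}, which
gives another proof of the triangular case and also allows ladder-shaped
tables. They regard the cells as a distributive lattice and replace two
incomparable cells by their meet and join whenever this preserves the
subtable sum. When both cells lie in $S$, or both lie outside $S$, the
replacement is sometimes allowed and sometimes not. Their proof therefore
distinguishes several kinds of terminal tables, and compares them with the
help of the standard monomial theory of \citet{hibi}.

We keep the meet and join for a pair with one cell in $S$ and one outside,
so that property (a) in Section \ref{sec:triangular} is condition
$(\sharp)$ of Aoki and Hibi. For two cells on the same side of the boundary
of $S$ we make the exchange in the {\em opposite} direction, from a
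comparable pair to an incomparable one. This is always allowed. There is
then only one kind of terminal table, and it has an explicit description.

\begin{example}
Let $S=\{(1,1),(1,2),(2,1)\}$, shown in bold. One exchange of each type
gives
\[
\begin{array}{|c|c|c|}\hline
\bm{0}&\bm{0}&1\\ \hline \bm{1}&1&0\\ \hline 0&0&1\\ \hline
\end{array}
\ \longrightarrow\
\begin{array}{|c|c|c|}\hline
\bm{1}&\bm{0}&0\\ \hline \bm{0}&1&1\\ \hline 0&0&1\\ \hline
\end{array}
\ \longrightarrow\
\begin{array}{|c|c|c|}\hline
\bm{1}&\bm{0}&0\\ \hline \bm{0}&0&2\\ \hline 0&1&0\\ \hline
\end{array}\, .
\]
The margins prescribe the row indices $1\mid 2,2,3$ and the column indices
$1\mid 2,3,3$, where the position of the bar records that the subtable sum
is $1$. On each side of the bar, the last table pairs the row indices with
the column indices in reverse order.
\end{example}

Sorting to a normal form is a familiar method for toric ideals
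\citep[Chapter 14]{sturmfels}, and our second exchange is the one used to
prove the rearrangement inequality. What is new here is the choice of
directions and the resulting normal form. The necessity argument and the
classification of subtables follow Hara, Takemura and Yoshida, and the
replacement of a block diagonal set by a rectangle is due to Ohsugi and
Hibi. We prove these steps as well, so the proof relies on no outside result.

Section \ref{sec:prelim} fixes the notation. The theorem is stated and
proved in Section \ref{sec:main}, and Section \ref{sec:remarks} comments on
Gr\"obner bases and on the scope of the method.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fibers and Markov bases}

Let ${\cal I}=\{1,\ldots,R\}\times\{1,\ldots,C\}$ be the set of cells and
let $S\subseteq{\cal I}$. A {\em table} is an array $X=\{x_{ij}\}$ of
nonnegative integers indexed by ${\cal I}$. Write $x_{i+}$ and $x_{+j}$ for
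its row and column sums, put $x(S)=\sum_{(i,j)\in S}x_{ij}$, and define the
linear map $A_S$ by
\[
A_SX=(x_{1+},\ldots,x_{R+},\,x_{+1},\ldots,x_{+C},\,x(S)).
\]
The {\em fiber} ${\cal F}(\bm b)$ is the finite set of tables with
$A_SX=\bm b$. A {\em move} is an integer array in the kernel of $A_S$, and
${\cal M}_S$ denotes the set of moves.

\begin{definition}
A finite set ${\cal B}=-{\cal B}$ of moves is a Markov basis for $A_S$ if
any two tables in a common fiber are joined by a sequence of tables of that
fiber whose successive differences lie in ${\cal B}$.
\end{definition}

For $i\ne i'$ and $j\ne j'$, the {\em basic move} $B(i,i';j,j')$ is the
array with $+1$ at $(i,j)$ and $(i',j')$, with $-1$ at $(i,j')$ and
$(i',j)$, and with $0$ elsewhere. Let ${\cal B}_0(S)$ be the set of basic
moves lying in ${\cal M}_S$. These are the square-free moves of degree two.

Two tables lie in the same fiber exactly when their difference lies in
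${\cal M}_S$. Hence whether ${\cal B}_0(S)$ is a Markov basis depends only
on ${\cal M}_S$. In particular the answer is the same for $S$ and its
complement $S^c$. It is also unaffected by permuting rows, permuting
columns, or transposing.

\subsection{Basic moves as swaps}

We think of $X$ as a collection of {\em units}, with $x_{ij}$ of them in
the cell $(i,j)$, and call a cell {\em occupied} if it holds a unit. Let
$(i,j)$ and $(i',j')$ be occupied cells with $i\ne i'$ and $j\ne j'$. To
{\em swap} them is to subtract $B(i,i';j,j')$ from $X$. This transfers one
unit from each of the two cells to the other two corners $(i,j')$ and
$(i',j)$ of their rectangle. The swap is {\em admissible} if the new pair
has as many cells in $S$ as the old pair. Thus admissible swaps are
precisely the steps within a fiber that use a move of ${\cal B}_0(S)$, and
each can be undone by another.

\section{The necessary and sufficient condition}\label{sec:main}

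We say that a set of cells {\em contains} ${\cal P}$ if its restriction to
some two rows and three columns, suitably ordered, consists of exactly the
marked cells in the left diagram below. Containing ${\cal P}^t$ is defined
in the same way from the right diagram.
\[
{\cal P}=\begin{array}{|c|c|c|}\hline
\bullet&\phantom{\bullet}&\phantom{\bullet}\\ \hline &\bullet&\\ \hline
\end{array}
\qquad\qquad
{\cal P}^t=\begin{array}{|c|c|}\hline
\bullet&\\ \hline &\bullet\\ \hline &\\ \hline
\end{array}
\]

\begin{theorem}[\citealp{hty}]\label{th:main}
${\cal B}_0(S)$ is a Markov basis for $A_S$ if and only if neither $S$ nor
$S^c$ contains ${\cal P}$ or ${\cal P}^t$.
\end{theorem}

Necessity is Proposition \ref{prop:necessity}. For sufficiency, Proposition
\ref{prop:classify} leaves two kinds of sets, Proposition \ref{prop:block}
reduces one kind to the other, and Proposition \ref{prop:triangular}
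settles the remaining kind.

\subsection{Proof of necessity}

\begin{proposition}\label{prop:necessity}
${\cal B}_0(S)$ fails to be a Markov basis whenever $S$ or $S^c$ contains
${\cal P}$ or ${\cal P}^t$.
\end{proposition}

\begin{proof}
By symmetry we may suppose that $S$ meets the upper left $2\times3$
subtable in $\{(1,1),(2,2)\}$. Take the fiber with row sums
$(2,2,0,\ldots,0)$, column sums $(1,1,2,0,\ldots,0)$ and $x(S)=1$. In this
fiber $1=x_{11}+x_{22}=x_{11}+1-x_{12}$, so $x_{11}=x_{12}\in\{0,1\}$.
Its only tables are therefore
\[
\begin{array}{|c|c|c|}\hline 1&1&0\\ \hline 0&0&2\\ \hline\end{array}
\qquad\text{and}\qquad
\begin{array}{|c|c|c|}\hline 0&0&2\\ \hline 1&1&0\\ \hline\end{array}\, ,
\]
extended by zeros. They do not differ by a basic move.
\end{proof}

\subsection{Classification of the subtables}

Order the cells by $(i,j)\le(i',j')$ if $i\le i'$ and $j\le j'$. Call $S$
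a {\em lower set} if $u\le v$ and $v\in S$ imply $u\in S$. Call $S$
{\em triangular} if it becomes a lower set after permuting rows and
columns, and {\em block diagonal} if $S=(U\times V)\cup(U^c\times V^c)$ for
a set $U$ of rows and a set $V$ of columns.

\begin{proposition}\label{prop:classify}
If neither $S$ nor $S^c$ contains ${\cal P}$ or ${\cal P}^t$, then $S$ is
triangular or block diagonal.
\end{proposition}

\begin{proof}
Let ${\cal J}(i)=\{j\mid(i,j)\in S\}$ be the slice of row $i$. Say that two
rows {\em cross} if neither slice contains the other. If no rows cross,
number the rows so that ${\cal J}(1)\supseteq\cdots\supseteq{\cal J}(R)$,
and the columns so that each slice is an initial segment. Then $S$ is a
lower set.

Crossing rows have complementary slices, since a column in neither slice
would give ${\cal P}$ in $S$, and a column in both would give ${\cal P}$ in
$S^c$. The same holds for columns, by ${\cal P}^t$. So if two rows cross,
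their slices are nonempty sets $V$ and $V^c$. These two rows show that
every column $j\in V$ crosses every column $j'\in V^c$. Hence each
${\cal J}(i)$ contains exactly one of $j$ and $j'$, for every such pair.
It follows that each ${\cal J}(i)$ is $V$ or $V^c$, and $S$ is block
diagonal.
\end{proof}

\subsection{Sufficiency for block diagonal sets}

\begin{proposition}\label{prop:block}
If $S$ is block diagonal, then ${\cal M}_S={\cal M}_T$ for a triangular
set $T$.
\end{proposition}

\begin{proof}
Let $S=(U\times V)\cup(U^c\times V^c)$. The rectangle $T=U\times V$ is
triangular, and every integer array satisfies
\[
x(S)=2x(T)-\sum_{i\in U}x_{i+}+\sum_{j\in V^c}x_{+j}.
\]
For an array with zero margins, $x(S)=0$ is thus equivalent to $x(T)=0$.
\end{proof}

\subsection{Sufficiency for triangular sets}\label{sec:triangular}

\begin{proposition}\label{prop:triangular}
For every triangular set $S$, the moves of ${\cal B}_0(S)$ connect each
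fiber.
\end{proposition}

\begin{proof}
We may assume that $S$ is a lower set. Put
\[
f(X)=\sum_{(i,j)\in S}(i+j)\,x_{ij},\qquad
g(X)=\sum_{(i,j)\in{\cal I}}ij\,x_{ij}.
\]
Start from any table of ${\cal F}(\bm b)$. Among the tables reachable from
it by admissible swaps, choose $X$ with $f$ least and, subject to this,
with $g$ least. It suffices to show that $X$ is determined by $\bm b$.
The occupied cells of $X$ have two properties.

\medskip\noindent
(a) {\em If $u\in S$ and $v\in S^c$ are occupied, then $u\le v$.}

\smallskip\noindent
Since $S$ is a lower set, $v\le u$ is impossible. So if (a) fails, $u$ and
$v$ are incomparable, and swapping them gives their coordinatewise minimum
and maximum. The minimum is strictly below $u$, so it lies in $S$. The
maximum is above $v$, so it lies in $S^c$. This swap is admissible and
decreases $f$, a contradiction.

\medskip\noindent
(b) {\em If $(i,j)$ and $(i',j')$ are occupied and lie both in $S$ or both
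in $S^c$, then $i<i'$ implies $j\ge j'$.}

\smallskip\noindent
If $i<i'$ and $j<j'$, then $(i,j')$ and $(i',j)$ lie between the two cells,
so all four are in $S$ or all four are in $S^c$. The swap is admissible,
preserves $f$, and decreases $g$ by $(i'-i)(j'-j)$, a contradiction.

\medskip
Now list the units of $X$ as $(i_1,j_1),\ldots,(i_N,j_N)$, with the
$k=x(S)$ units in $S$ first and those in $S^c$ afterwards. Arrange each of
these two groups (one may be empty) by increasing row index, breaking ties
by decreasing column index. By (b), the column indices weakly decrease
along each group. Together with (a), this gives
\begin{equation}\label{eq:sorted}
\begin{array}{c}
i_1\le\cdots\le i_k\le i_{k+1}\le\cdots\le i_N,\\[3pt]
j_k\le\cdots\le j_1\le j_N\le\cdots\le j_{k+1}.
\end{array}
\end{equation}
The first line is the sorted list in which each $i$ occurs $x_{i+}$ times.
The second is the sorted list in which each $j$ occurs $x_{+j}$ times.
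Both lists and the number $k$ are given by $\bm b$, and hence so is every
unit $(i_t,j_t)$.
\end{proof}

This completes the proof of Theorem \ref{th:main}.

\section{Concluding remarks}\label{sec:remarks}

The proof also recovers the quadratic Gr\"obner basis of
\citet{ohsugi-hibi}, for another term order. Let $S$ be a lower set.
Identify tables with monomials, and compare them by $f$, then by $g$, and
then by any fixed term order. We have shown that each fiber has only one
table satisfying (a) and (b), and that every other table is made smaller
by an admissible swap. So every monomial that is not the least in its fiber
is divisible by the leading term of a binomial from ${\cal B}_0(S)$. These
binomials therefore form a Gr\"obner basis of the toric ideal of $A_S$, with
square-free leading terms and with standard monomials given by
(\ref{eq:sorted}). Block diagonal sets are covered by Proposition
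\ref{prop:block}.

Step (b) uses the fact that the table has no structural zeros, since the
cells $(i,j')$ and $(i',j)$ must both be available. The argument as it
stands therefore does not extend to the ladder-shaped tables of
\citet{aoki-hibi}.

\end{document}
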